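\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\MM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\ff}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\title{Phase Contrast Imaging with Partial Coherence:\\ Uniqueness from Intensity Correlations without Support Conditions}
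\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hohage, Karimi, and M\"uller showed that the intensity correlations of a partially coherent beam determine phase and absorption contrast if the sample lies in one half of the illuminated area. We remove this restriction for generic beams. Under an explicit asymmetry condition on a beam with entire coherence function, every bounded measurable sample is determined up to trivial phase shifts. In two dimensions, and for every aperture, this condition holds for almost every such beam with two or more modes. The same uniqueness holds for generic beams with two or more modes of class $C^1$, and it never holds for a single mode. For Gaussian Schell-model beams we prove uniqueness for all samples if the convex hull of the aperture is not centrally symmetric. For a circular pinhole we prove that the twin image is the only further ambiguity among samples that are continuous at the rim.
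\end{abstract}

\section{Introduction}
In propagation-based X-ray imaging, a thin sample is described by a complex function $f$ whose real and imaginary parts encode absorption and phase contrast. We study the model
\[
I_f=|\mathcal D(e^fu)|^2
\]
of Hohage, Karimi, and M\"uller \cite{HKM}. Here $\mathcal D$ is the Fresnel propagator, and the incident beam $u$ is a circularly symmetric Gaussian field with known covariance kernel $K$ on a bounded open set $\DD\subset\R^m$. The physical case is $m=2$. The data are the correlations
\[
F(f)(x,y):=\operatorname{Cov}(I_f(x),I_f(y)),\qquad x,y\in\MM,
\]
on a nonempty open set $\MM\subset\R^m$. They depend only on $e^f$ and are blind to a global phase. The strongest possible uniqueness statement is therefore
\begin{equation}\label{U}\tag{U}
\text{for all }f_1,f_2\in L^\infty_\C(\DD):\quad
F(f_1)=F(f_2)\ \Rightarrow\ e^{f_1-f_2}=e^{ic}\ \text{a.e.\ for some }c\in\R .
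\end{equation}

\subsection*{Motivation}
The main theorem of \cite{HKM} gives the implication in \eqref{U} when $K$ has full support and both samples lie strictly within the same half of $\DD$. The other half serves as a reference and is lost for imaging. Replacing this condition is posed there as a problem.

The argument of \cite{HKM} also applies to perfectly coherent beams, for which correlations carry no more information than mean intensities. In that generality the half cannot be enlarged (Remark~\ref{rem:twin}). The question is whether partial coherence can take the place of the reference region. We show that it typically does.

\subsection*{Contributions}
Theorem~\ref{thm:main} establishes \eqref{U}, in any dimension, for beams with an entire coherence function that satisfy an explicit linear independence condition. Nothing is assumed about the support, size, or regularity of the sample.

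For every $\DD$, this condition holds for almost every such beam with $r\ge1+m/2$ modes (Proposition~\ref{prop:ae}). For $m\ge2$ analyticity can be dropped as well: \eqref{U} holds for a residual set of beams with $r\ge1+m/2$ modes of class $C^1$ (Theorem~\ref{thm:generic}). In the physical case this means $r\ge2$, which is optimal. Indeed, for every aperture \eqref{U} fails for all beams of rank one, and for some beams of any other rank (Lemma~\ref{lem:coherent}).

Theorem~\ref{thm:gsm} treats the Gaussian Schell model, the standard model of partial coherence \cite{MW}. In particular, it allows the sample to occupy any compact subset of a circular pinhole.

\subsection*{Related works}
To our knowledge \cite{HKM} contains the only previous uniqueness theorem for this model. For a coherent plane wave of infinite extent, Maretzke \cite{Mar} proved that one hologram determines a compactly supported sample. For bounded illumination, the coherent problem is Fourier phase retrieval, which has nontrivial ambiguities \cite{Aku,GKR,NX}. These can be removed by several separately recorded patterns, as in vectorial phase retrieval \cite{RDN} and the three-mask theorem of Jaming and Rathmair \cite{JR}. For discrete objects, Fannjiang \cite{Fan} showed that random illumination removes them under additional constraints or with two patterns. In our setting the modes of the beam are not observed separately.

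Like \cite{HKM}, we rely on the Titchmarsh--Lions theorem of supports. We refine it by rescaling plurisubharmonic functions, in the spirit of H\"ormander and Sigurdsson \cite{HS}. The idea of extracting information from antipodal boundary points is familiar from the covariogram problem; see Bianchi \cite{Bia}.

\subsection*{Outline}
Section~\ref{sec:forward} rewrites the data in terms of entire functions, and Section~\ref{sec:loc} develops the asymptotic tools. Section~\ref{sec:unique} discusses ambiguities and proves the uniqueness theorems. Section~\ref{sec:gsm} concerns Gaussian Schell-model beams. An estimate in one complex variable is deferred to the appendix.

\section{Forward problem}\label{sec:forward}
Throughout, the covariance kernel has the form
\begin{equation}\label{eq:K}
K(s,t)=a(s)\,k(s,t)\,\overline{a(t)},\qquad s,t\in\DD .
\end{equation}
The amplitude $a\in L^2(\DD)$ is continuous and has no zeros in $\DD$. The \emph{coherence function} $k$ is a continuous positive semi-definite kernel on $\R^m\times\R^m$. A beam with $r$ modes $\phi=(\phi_1,\dots,\phi_r)$ corresponds to
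\[
k_\phi(s,t):=\langle\phi(s),\phi(t)\rangle=\sum\nolimits_l\phi_l(s)\overline{\phi_l(t)} .
\]
We call $k$ \emph{entire} if it extends holomorphically to $\C^{2m}$. This is automatic if the beam reaches the aperture by Fresnel propagation from a bounded source with square-integrable covariance.

For a compactly supported integrable function $g$, written $g\in L^1_c$, and for $z,w\in\C^m$ we put
\[
\widehat g(z):=\int e^{-iz\cdot s}g(s)\dd s,\qquad \tilde g(s):=\overline{g(-s)},
\]
\[
C_g(z,w):=\iint e^{-iz\cdot s+iw\cdot t}g(s)k(s,t)\overline{g(t)}\dd s\dd t .
\]
With $n_\ff(s):=e^{i\ff|s|^2/2}$ and the Fresnel number $\ff>0$, the propagator is
\[
\mathcal Dv(x)=e^{-im\pi/4}(\ff/2\pi)^{m/2}n_\ff(x)\,\widehat{n_\ff v}(\ff x).
\]
The identity $\operatorname{Cov}(|X|^2,|Y|^2)=|\operatorname{Cov}(X,Y)|^2$ for jointly circular Gaussian variables gives, as in \cite{HKM},
\begin{equation}\label{eq:F}
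F(f)(x,y)=(\ff/2\pi)^{2m}|C_g(\ff x,\ff y)|^2,\qquad g:=n_\ff\,a\,e^f\,1_\DD .
\end{equation}
We write $g_1\sim_kg_2$ if $|C_{g_1}|=|C_{g_2}|$ on $\R^{2m}$.

\begin{lemma}\label{lem:data}
Let $g_j$ correspond to $f_j$ as in \eqref{eq:F}. Then $F(f_1)=F(f_2)$ if and only if $g_1\sim_kg_2$. For any $g_1,g_2\in L^1_c$ with $g_1\sim_kg_2$ and all $z,w\in\C^m$,
\begin{equation}\label{eq:data}
C_{g_1}(z,w)C_{g_1}(w,z)=C_{g_2}(z,w)C_{g_2}(w,z),\qquad C_{g_1}(z,z)=C_{g_2}(z,z).
\end{equation}
\end{lemma}
\begin{proof}
The function $C_g$ is entire. For real arguments we have $|C_g(x,y)|^2=C_g(x,y)C_g(y,x)$ and $C_g(x,x)\ge0$. All claims follow by analytic continuation.
\end{proof}

\section{Localization of Fourier--Laplace transforms}\label{sec:loc}
For $0\ne g\in L^1_c$, possibly vector-valued, let $h_g(\omega):=\max_{s\in\supp g}\omega\cdot s$. We call $\omega\neq0$ \emph{regular} for $g$ if $h_g$ is differentiable at $\omega$ and at $-\omega$. By convexity almost every $\omega$ is regular. We then set
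\[
\pi_g(\omega):=\big((\nabla h_g)(\omega),(\nabla h_g)(-\omega)\big).
\]
This pair consists of the unique maximizer and the unique minimizer of $\omega\cdot s$ on $\supp g$. It depends continuously on the regular direction $\omega$. The Titchmarsh--Lions theorem \cite[Thm.~4.3.3]{Hor} states that $h_{g_1*g_2}=h_{g_1}+h_{g_2}$ for nonzero scalar $g_1,g_2\in L^1_c$.

For entire functions we write $d_n\rightrightarrows d$ if $d_n\to d$ locally uniformly and $|d_n(\tau)|\le Ce^{A|\tau|}$ with $A,C$ independent of $n$. If $\psi(s)=\sum_\gamma c_\gamma s^\gamma$ is entire, let
\[
[d,\psi]:=\sum\nolimits_\gamma c_\gamma\,(i\partial)^\gamma d(0).
\]
Cauchy's estimates give $|\partial^\gamma d_n(0)|\le C(eA)^{|\gamma|}$. Hence, by dominated convergence,
\begin{equation}\label{eq:transfer}
d_n\rightrightarrows d\quad\Rightarrow\quad[d_n,\psi]\to[d,\psi].
\end{equation}
Note that $[\widehat g(z+\cdot),\psi]=\widehat{g\psi}(z)$ and $[e^{-ip\cdot\tau},\psi]=\psi(p)$.

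\subsection{The leading term}
Far out in the imaginary direction $\omega$, one expects $\widehat g$ to see only the extreme point of the support. For rough $g$, cancellations can spoil this at many points. The next lemma shows that such points can be avoided.

\begin{lemma}[localization]\label{lem:loc}
Let $g_1,\dots,g_N\in L^1_c\setminus\{0\}$, and let each $h_{g_j}$ be differentiable at $\omega\ne0$ with gradient $p_j$. Then there are $z_n\in\C^m$ such that $\widehat g_j(z_n)\ne0$ and
\begin{equation}\label{eq:loc}
\frac{\widehat g_j(z_n+\tau)}{\widehat g_j(z_n)}\rightrightarrows e^{-ip_j\cdot\tau},\qquad j=1,\dots,N .
\end{equation}
\end{lemma}
\begin{proof}
After translating each $g_j$ and multiplying it by a constant, we may assume $p_j=0$ and $\|g_j\|_{L^1}=1$. The function $H:=\max_jh_{g_j}$ is sublinear, with $H(\omega)=0$ and $H(\omega+\eta)=o(|\eta|)$ as $\eta\to0$. The functions $u_j:=\log|\widehat g_j|$ are subharmonic on $\C^m=\R^{2m}$ and satisfy $u_j(z)\le H(\im z)$.

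\emph{Step 1: Points where no $\widehat g_j$ is exponentially small.}
The convolution $G:=g_1*\dots*g_N$ has $h_G(\omega)=0$. So for $\delta>0$ there is $\varphi\in C_c^\infty(\{\omega\cdot s>-\delta\})$ with $\int G\varphi=1$. Parseval's formula, applied to $Ge^{n\omega\cdot s}$ and $\varphi e^{-n\omega\cdot s}$, gives
\[
1\le C_\delta\,n^{m+1}e^{\delta n}\sup_{\xi\in\R^m}|\widehat G(\xi+in\omega)| .
\]
As $\delta$ is arbitrary, there are points $z_n^0=\xi_n+in\omega$ and numbers $1\le\sigma_n=o(n)$ with $\sum_ju_j(z_n^0)\ge-\sigma_n$. Every term is nonpositive, so $u_j(z_n^0)\ge-\sigma_n$ for all $j$.

\emph{Step 2: Rescaling.}
Let $r_n:=\sqrt{n\sigma_n}$ and $v_{j,n}(\zeta):=u_j(z_n^0+r_n\zeta)/r_n$. Then $v_{j,n}(0)\to0$ and
\begin{equation}\label{eq:upper}
v_{j,n}(\zeta)\le H\big((n/r_n)\omega+\im\zeta\big).
\end{equation}
The right-hand side tends to $0$ locally uniformly because $n/r_n\to\infty$. The sub-mean value inequality on balls centered at $0$ now gives $v_{j,n}\to0$ in $L^1_{\rm loc}$. Hence the positive measures $\Delta v_{j,n}$ tend to zero in mass on compact sets. The Riesz decomposition into a Newtonian potential and a harmonic function shows that also $\nabla v_{j,n}\to0$ in $L^1_{\rm loc}$.

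\emph{Step 3: Choice of $z_n$.}
Let $M_n$ be the Hardy--Littlewood maximal function of $1_{B(0,4)}\sum_j|\nabla v_{j,n}|$. By the weak $(1,1)$ inequality there are $\zeta_n\in B(0,1)$ such that $M_n(\zeta_n)\to0$ and all $v_{j,n}(\zeta_n)$ are finite and tend to $0$. Put $z_n:=z_n^0+r_n\zeta_n$.

The function $v:=v_{j,n}$ is continuous at $\zeta_n$. For $\rho\le2$, we sum Poincar\'e's inequality over the balls $B(\zeta_n,2^{-l}\rho)$, $l\ge0$. This shows that the mean of $|v-v(\zeta_n)|$ over $B(\zeta_n,\rho)$ is at most $C\rho M_n(\zeta_n)$. The sub-mean value inequality on $B(\zeta_n+\eta,|\eta|)\subset B(\zeta_n,2|\eta|)$ then yields
\[
v(\zeta_n+\eta)-v(\zeta_n)\le C'M_n(\zeta_n)|\eta|,\qquad|\eta|\le1 .
\]
For $|\eta|\ge1$, the left-hand side is at most $H(\im\eta)+o(1)\le A|\eta|$, by \eqref{eq:upper} and sublinearity.

Thus the quotient in \eqref{eq:loc} is bounded by $e^{A|\tau|}$ everywhere, and by $e^{o(1)|\tau|}$ for $|\tau|\le r_n$. It equals $1$ at $\tau=0$. By the theorems of Montel and Liouville it converges locally uniformly to $1$.
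\end{proof}

Let $\omega$ be regular for $g$, with $\pi_g(\omega)=(p,p')$. We say that $(z_n)$ \emph{localizes $g$ in direction $\omega$} if \eqref{eq:loc} holds for both $g$ and $\tilde g$. The corresponding gradients are $p$ and $-p'$. By Lemma~\ref{lem:loc}, finitely many functions can be localized by the same sequence. For entire $\psi$, \eqref{eq:transfer} gives
\begin{equation}\label{eq:ell}
\ell_{g,n}(\psi):=\frac{\int e^{-iz_n\cdot s}g\,\psi\dd s}{\widehat g(z_n)}\to\psi(p),\qquad
\ell'_{g,n}(\psi):=\frac{\int e^{iz_n\cdot t}\,\overline g\,\psi\dd t}{\widehat{\tilde g}(z_n)}\to\psi(p').
\end{equation}
Suppose that $k$ is entire and that $(w_n)$ localizes $g$ in a direction with pair $(q,q')$. Then \eqref{eq:transfer} in $2m$ variables gives
\begin{equation}\label{eq:Clim}
\frac{C_g(z_n+\tau,w_n+\tau)}{\widehat g(z_n)\,\widehat{\tilde g}(w_n)}\to e^{-i\tau\cdot(p-q')}k(p,q').
\end{equation}

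\subsection{The difference of two localizations}
If two functions have the same extreme points, their limits \eqref{eq:ell} agree. We need the leading term of the difference, however small it is.

\begin{lemma}\label{lem:diff}
Let $g_1,g_2\in L^1_c$ be linearly independent. Then the $\C^m$-valued function
\[
W:=(sg_1)*g_2-g_1*(sg_2)\in L^1_c
\]
is nonzero. Let $\omega$ be regular for $g_1$, $g_2$, and $W$, with
\[
\pi_{g_1}(\omega)=\pi_{g_2}(\omega)=(p,p'),\qquad \pi_W(\omega)=:(2p+\kappa,\,2p'-\kappa').
\]
Then there are a sequence localizing $g_1,g_2$ in direction $\omega$ and numbers $\eps_n,\eps_n'>0$ such that, for all entire $\psi$,
\begin{align*}
\eps_n^{-1}(\ell_{g_1,n}-\ell_{g_2,n})(\psi)&\to b\cdot\nabla\psi(p)+\beta\big(\psi(p+\kappa)-\psi(p)\big),\\
(\eps_n')^{-1}(\ell'_{g_1,n}-\ell'_{g_2,n})(\psi)&\to b'\cdot\nabla\psi(p')+\beta'\big(\psi(p'-\kappa')-\psi(p')\big).
\end{align*}
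Here $(b,\beta)$ and $(b',\beta')$ are nonzero vectors in $\C^m\times\C$. Moreover, $\beta=0$ if $\kappa=0$, and $\beta'=0$ if $\kappa'=0$.
\end{lemma}
\begin{proof}
We have $\widehat W=i(\widehat g_2\nabla\widehat g_1-\widehat g_1\nabla\widehat g_2)$. This is nonzero because $\widehat g_1/\widehat g_2$ is not constant. By Fubini's theorem, $\supp(e\cdot W)=\supp W$ for almost every $e\in\R^m$. Choose a basis $e_1,\dots,e_m$ of such vectors, and let $(z_n)$ localize $g_1$, $g_2$, and all $e_l\cdot W$. Put
\[
x_{j,n}(\tau):=\frac{\widehat g_j(z_n+\tau)}{\widehat g_j(z_n)},\qquad
\eps_n:=\frac{|\widehat W(z_n)|}{|\widehat g_1(z_n)\widehat g_2(z_n)|},\qquad
d_n:=\frac{x_{1,n}-x_{2,n}}{\eps_n}.
\]
Along a subsequence, and for some unit vector $b_0\in\C^m$,
\[
x_{2,n}\nabla d_n-d_n\nabla x_{2,n}
=\frac{-i\,\widehat W(z_n+\tau)}{\eps_n\,\widehat g_1(z_n)\widehat g_2(z_n)}
\rightrightarrows-ib_0\,e^{-i(2p+\kappa)\cdot\tau}.
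\]
Since $d_n(0)=0$, Lemma~\ref{lem:wronski} applies on every complex line through $0$. It gives $|d_n(\tau)|\le Ce^{A|\tau|}$ uniformly in $n$. So $d_n\rightrightarrows d$ along a further subsequence, where
\[
d(0)=0,\qquad \nabla(e^{ip\cdot\tau}d)=-ib_0\,e^{-i\kappa\cdot\tau}.
\]
If $\kappa=0$, then $d=-i(b_0\cdot\tau)e^{-ip\cdot\tau}$, and we take $(b,\beta)=(b_0,0)$. If $\kappa\ne0$, the symmetry of second derivatives forces $b_0=\beta\kappa$ with $\beta\neq0$. Then $d=\beta(e^{-i\kappa\cdot\tau}-1)e^{-ip\cdot\tau}$, and we take $b=0$. In both cases \eqref{eq:transfer} gives the first limit.

For the second limit, apply the same argument to $\tilde g_1,\tilde g_2$ and $\psi(-\,\cdot)$. This replaces $W$ by $-\tilde W$, $p$ by $-p'$, and $\kappa$ by $\kappa'$.
\end{proof}

\section{Uniqueness}\label{sec:unique}
\subsection{Exceptional beams}
We first show that \eqref{U} requires some hypothesis on the beam. The construction is a form of classical zero flipping \cite{Aku}.

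\begin{lemma}[non-uniqueness caused by coherence in one direction]\label{lem:coherent}
If $k(s,t)$ does not depend on $s_1$ and $t_1$, then \eqref{U} fails, whatever $\DD$ and $a$ are.
\end{lemma}
\begin{proof}
Up to a null set, partition $\DD$ into countably many cubes $Q=I_Q\times Q'$, $I_Q\subset\R$, of side at most $1$, such that $\sup_Q|a|\le2a_Q$ with $a_Q:=\inf_Q|a|$. Let $b(s):=a_Q\operatorname{dist}(s_1,\partial I_Q)$ on $Q$, and $b:=0$ outside $\DD$. The distributional derivative $\partial_1b$ is an $L^2$ function of modulus $a_Q$ on $Q$.

The functions $g_\pm:=\partial_1b\pm b$ satisfy $\frac14\le|g_\pm/a|\le\frac32$ a.e.\ on $\DD$. Hence they correspond to samples $f_\pm\in L^\infty_\C(\DD)$. They are not proportional, since $\widehat g_\pm(z)=(iz_1\pm1)\widehat b(z)$. Finally,
\[
C_{g_\pm}(x,y)=(ix_1\pm1)(-iy_1\pm1)C_b(x,y),
\]
so $g_+\sim_kg_-$.
\end{proof}

The lemma covers every beam of rank one, since there we may take $k=1$. For $m\ge2$ it also gives exceptional beams of every finite or infinite rank.

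\begin{remark}[twin images]\label{rem:twin}
If $\DD=-\DD$ and $k(s,t)=\overline{k(-s,-t)}$, then $\tilde g\sim_kg$. This is the twisted symmetry of \cite{HKM}. For $a=\overline{n_\ff}$ it says that $F(\tilde f)=F(f)$, even if $f$ is supported in an arbitrarily small ball around $0$. Thus a theorem valid for all beams cannot allow the sample to extend beyond one half of $\DD$.
\end{remark}

\begin{remark}
A related example shows that the theorem of \cite{HKM} needs some connectedness of $\DD$. Let $\DD=(-2,-1)\cup(1,2)$. Put $\phi(s)=(1,s)$ for $s>0$ and $\phi(s)=(s,1)$ for $s<0$, and let $K(s,t)=\overline{n_\ff(s)}k_\phi(s,t)n_\ff(t)$. Since $k_\phi(-s,-t)=\operatorname{sgn}(st)k_\phi(s,t)$, the samples $0$ and $i\pi1_{(1,2)}$ give the same data. Our results do not require connectedness.
\end{remark}

\subsection{Uniqueness for asymmetric beams}
The \emph{antipodal pairs} of $\DD$ are the pairs $\pi_\DD(\omega):=\pi_{1_\DD}(\omega)$ with $\omega$ regular. For a disc they are the pairs of opposite boundary points. Given a set $\cA\subset\R^m\times\R^m$ and points $s,t\in\R^m$, define the function
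\[
\Gamma(s,t):\cA\to\C,\qquad(q,q')\mapsto k(s,q)\,k(q',t).
\]

\begin{definition}\label{def:asym}
A kernel $k\in C^1$ is \emph{asymmetric at $(p,p')$ relative to $\cA$} if the following hold.
\begin{itemize}
\item[(a)] The $m+1$ functions $\Gamma(p,p')$ and $(\partial_{s_l}+\partial_{t_l})\Gamma(p,p')$, $l=1,\dots,m$, are linearly independent over $\C$.
\item[(b)] The functions $\Gamma(p+\kappa,p')$ and $\Gamma(p,p'-\kappa)$ are linearly independent for all $\kappa\in\R^m$ with $0<|\kappa|\le2\diam\DD$. If $m=1$, the value $\kappa=p'-p$ is exempt.
\end{itemize}
\end{definition}

\begin{assumption}\label{ass}
Let $\cA_\DD$ be the set of antipodal pairs $(q,q')$ of $\DD$ with $k(q,q')\ne0$. The kernel $k$ is entire, and it is asymmetric at some $(p,p')\in\cA_\DD$ relative to $\cA_\DD$.
\end{assumption}

This assumption does not involve the sample, the amplitude $a$, or the Fresnel number. In the situation of Remark~\ref{rem:twin} the two functions in (b) coincide. In that of Lemma~\ref{lem:coherent} one of the derivatives in (a) vanishes.

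\begin{theorem}[uniqueness]\label{thm:main}
Let $m\ge1$ and let Assumption~\ref{ass} hold. Then for all $f_1,f_2\in L^\infty_\C(\DD)$,
\[
F(f_1)|_{\MM\times\MM}=F(f_2)|_{\MM\times\MM}\quad\Rightarrow\quad e^{f_1-f_2}=e^{ic}\ \text{a.e.\ for some }c\in\R .
\]
\end{theorem}

\begin{example}
Let $\DD$ be the unit disc, and take the two modes $1$ and $\chi(s)=s_1+2is_2$. Then
\[
\Gamma(s,t)(q,-q)=\big(1+\chi(s)\overline{\chi(q)}\big)\big(1-\chi(q)\overline{\chi(t)}\big),
\]
and $\cA_\DD$ consists of the pairs $(q,-q)$ with $|q|=1$ and $q_2\ne0$. The functions $1,\overline\chi,\chi,|\chi|^2$ are linearly independent on this set. The first three coordinates of $\Gamma(s,t)$ with respect to them are $1,\chi(s),-\overline{\chi(t)}$. Condition (a) holds because $\nabla\chi$ and $\overline{\nabla\chi}$ are linearly independent, and (b) holds because $\chi$ is injective. So this beam satisfies \eqref{U}.
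\end{example}

We prepare the proof with a stability property of Definition~\ref{def:asym}.

\begin{lemma}\label{lem:open}
Let $m\ge2$, and let $k$ be asymmetric at $(p,p')$ relative to $\cA$. Then the same holds relative to a finite subset of $\cA$. It persists under small perturbations of these finitely many pairs, of $(p,p')$, and of $k$ in $C^1_{\rm loc}$.
\end{lemma}
\begin{proof}
Condition (a) is witnessed by one nonzero determinant, so it is stable. We have
\[
\Gamma(p+\kappa,p')-\Gamma(p,p'-\kappa)=\int_0^1\kappa\cdot(\nabla_s+\nabla_t)\Gamma(p+\vartheta\kappa,\,p'-\kappa+\vartheta\kappa)\dd\vartheta .
\]
Hence (a) implies (b) for $0<|\kappa|\le\kappa_0$, with $\kappa_0>0$ uniform under small perturbations. The remaining values of $\kappa$ form a compact set, on which (b) is witnessed by finitely many $2\times2$ determinants.
\end{proof}

The core of the argument is the next proposition. For later use, it does not require the two supports to coincide.

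\begin{proposition}\label{prop:core}
Let $k$ be entire. Let $g_1,g_2\in L^1_c\setminus\{0\}$ be supported in $\overline\DD$, with $g_1\sim_kg_2$. Let $\Omega$ be the set of directions $\omega$, regular for both functions, such that $\pi_{g_1}(\omega)=\pi_{g_2}(\omega)=:\pi(\omega)$ and $k(\pi(\omega))\ne0$. Put $\cA:=\pi(\Omega)$. If $k$ is asymmetric at $\pi(\omega)$ relative to $\cA$ for all $\omega$ in a subset of $\Omega$ of positive measure, then $g_1=e^{ic}g_2$ for some $c\in\R$.
\end{proposition}
\begin{proof}
\emph{Step 1: Localizing one detector variable.}
We claim that for all $(q,q')\in\cA$ and $z\in\C^m$,
\begin{equation}\label{eq:step1}
\int e^{-iz\cdot s}g_j(s)k(s,q)\dd s\ \int e^{iz\cdot t}k(q',t)\overline{g_j(t)}\dd t\quad\text{is the same for }j=1,2 .
\end{equation}
Since $\Omega=-\Omega$, there is a sequence $(w_n)$ localizing $g_1$ and $g_2$ in a direction with pair $(q',q)$. By \eqref{eq:data}, the quotient
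\[
\frac{C_{g_j}(z,w_n)\,C_{g_j}(w_n,z)}{C_{g_j}(w_n,w_n)}
\]
does not depend on $j$. Divide its numerator and denominator by $\widehat g_j(w_n)\widehat{\tilde g}_j(w_n)$. The numerator then tends to the product in \eqref{eq:step1}, by \eqref{eq:ell}. The denominator tends to $k(q',q)\ne0$, by \eqref{eq:Clim}. This proves the claim.

It also shows that $C_{g_j}\not\equiv0$. So if $g_1$ and $g_2$ are proportional, the factor has modulus one. Assume from now on that they are linearly independent.

\emph{Step 2: Localizing the other variable.}
Choose $\omega\in\Omega$ such that $k$ is asymmetric at $(p,p'):=\pi(\omega)$ and $\omega$ is regular for $W$. Apply Lemma~\ref{lem:diff}. Since $\supp W\subset\overline\DD+\overline\DD$, we have $|\kappa|,|\kappa'|\le2\diam\DD$. For $\tau\in\C^m$ and $(q,q')\in\cA$ put
\[
\psi(s):=e^{-i\tau\cdot(s-p)}k(s,q),\qquad\varphi(t):=e^{i\tau\cdot(t-p')}k(q',t).
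\]
Abbreviate $\ell_j:=\ell_{g_j,n}$ and $\ell_j':=\ell'_{g_j,n}$. At $z=z_n+\tau$, \eqref{eq:step1} reads
\[
\ell_1(\psi)\ell_1'(\varphi)=\lambda_n\ell_2(\psi)\ell_2'(\varphi),\qquad
\lambda_n:=\frac{\widehat g_2(z_n)\widehat{\tilde g}_2(z_n)}{\widehat g_1(z_n)\widehat{\tilde g}_1(z_n)} .
\]
Equivalently,
\[
(\ell_1-\ell_2)(\psi)\,\ell_1'(\varphi)+\ell_2(\psi)\,(\ell_1'-\ell_2')(\varphi)+(1-\lambda_n)\,\ell_2(\psi)\ell_2'(\varphi)=0 .
\]
Divide by the norm of $(\eps_n,\eps_n',1-\lambda_n)$. Pass to a subsequence along which the normalized vector converges, to $(c_1,c_2,c_0)\ne0$. This choice does not depend on $\tau$ or $(q,q')$. Absorb $c_1$ into $(b,\beta)$ and $c_2$ into $(b',\beta')$. In the limit we obtain the following identity of functions on $\cA$, valid for all $\tau$:
\begin{multline}\label{eq:exp}
\big(c_0-\beta-\beta'-i(b-b')\cdot\tau\big)\Gamma(p,p')+(b\cdot\nabla_s+b'\cdot\nabla_t)\Gamma(p,p')\\
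+\beta e^{-i\kappa\cdot\tau}\Gamma(p+\kappa,p')+\beta'e^{-i\kappa'\cdot\tau}\Gamma(p,p'-\kappa')=0 .
\end{multline}
Here $b,b',\beta,\beta',c_0$ are not all zero.

\emph{Step 3: Contradiction.}
Recall that $\beta\ne0$ implies $\kappa\ne0$, and $\beta'\neq0$ implies $\kappa'\ne0$. Exponentials with distinct frequencies are linearly independent over the polynomials. So the two lines of \eqref{eq:exp} vanish separately.

In the first line, the coefficient of $\tau$ gives $b=b'$. Then (a) gives $b=0$ and $c_0=\beta+\beta'$. Consequently $(\beta,\beta')\ne0$.

By (b), $\Gamma(p+\kappa,p')\ne0$ if $\kappa\ne0$, and $\Gamma(p,p'-\kappa')\neq0$ if $\kappa'\neq0$. This is also true for the exempt value. Indeed, $k(p,p)k(p',p')\ge|k(p,p')|^2>0$, so neither $\Gamma(p',p')$ nor $\Gamma(p,p)$ vanishes at $(p,p')\in\cA$. The second line can therefore vanish only if $\beta\beta'\ne0$, $\kappa=\kappa'$, and the two functions in (b) are linearly dependent.

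This forces $m=1$ and $\kappa=\kappa'=p'-p$. But then $\pi_W(\omega)=(p+p',p+p')$. So the nonzero $L^1$ function $W$ is supported in a single point, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functions $g_j$ from \eqref{eq:F} both have support $\overline\DD$, and $g_1\sim_kg_2$ by Lemma~\ref{lem:data}. Hence $\cA=\cA_\DD$ in Proposition~\ref{prop:core}. Let $\pi_\DD(\omega_0)$ be the pair in Assumption~\ref{ass}. For all regular $\omega$ near $\omega_0$, the pair $\pi_\DD(\omega)$ lies in $\cA_\DD$, and $k$ is asymmetric at it. For $m\ge2$ this follows from Lemma~\ref{lem:open} and the continuity of $\pi_\DD$. For $m=1$ the map $\pi_\DD$ is locally constant. Proposition~\ref{prop:core} now gives $g_1=e^{ic}g_2$.
\end{proof}

\subsection{Uniqueness for generic beams}
The width $h_{1_\DD}(\omega)+h_{1_\DD}(-\omega)$ is positive for $\omega\ne0$. Its gradient is $p-p'$, where $(p,p')=\pi_\DD(\omega)$. These gradients span $\R^m$, since otherwise the width would be constant along a line through $0$. We may therefore fix antipodal pairs
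\[
(p_\nu,p_\nu')=\pi_\DD(\omega_\nu),\qquad\nu=1,\dots,m,
\]
whose differences $p_\nu-p_\nu'$ are linearly independent. Let $\cA_0$ consist of these pairs and their reversals, and let $E$ be the set of their endpoints. By linear independence, the $m$ pairs are the edges of a forest with vertex set $E$. In particular $m+1\le|E|\le2m$.

Fix $d\ge4m+1$, and let $\mathcal P$ be the space of $\C^r$-valued polynomials of degree at most $d$. Its elements can have arbitrary values and first derivatives on $E$, together with arbitrary values at any two further points.

\begin{proposition}[almost every beam is asymmetric]\label{prop:ae}
Let $m\ge1$ and $1+m/2\le r<\infty$. Let $k_0$ be an entire positive semi-definite kernel and $\phi_0:\C^m\to\C^r$ an entire map; both may be zero. For Lebesgue almost every $P\in\mathcal P$, the kernel $k:=k_0+k_{\phi_0+P}$ has no zeros on $E\times E$ and is asymmetric at $(p_1,p_1')$ relative to $\cA_0$. In particular it satisfies Assumption~\ref{ass}, and \eqref{U} holds.
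\end{proposition}
\begin{proof}
Write $\phi:=\phi_0+P$ and $(p,p'):=(p_1,p_1')$. The values of $k$ on $E\times E$, and the determinants in Steps 1 and 3, are polynomials in finitely many values of $\phi$ and $\overline\phi$. Their homogeneous parts of top degree are obtained by setting $k_0=0$. To show that such a polynomial is nonzero for almost every $P$, one example with $k_0=0$ therefore suffices. In the example, $\phi$ and $\overline\phi$ may be treated as independent variables. In particular, $k$ has no zeros on $E\times E$ for almost every $P$.

\emph{Step 1: Ranks.}
Define linear maps $T,T':\C^r\to\C^{\cA_0}$ by
\[
(Tx)(q,q'):=\big(x\cdot\overline{\phi(q)}\big)\,k(q',p'),\qquad(T'y)(q,q'):=k(p,q)\,\big(y\cdot\phi(q')\big),
\]
and let $R$ be the sum of their ranges. We claim that for almost all values $\phi|_E$,
\begin{equation}\label{eq:ranks}
\rank T>m/2,\qquad\rank T'>m/2,\qquad\dim R\ge m+1 .
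\end{equation}
Take $k_0=0$. Replace $\phi(q)$ and $\overline{\phi(q)}$ by independent vectors $A(q)$ and $B(q)$ with first components $1$ and with $A(p)=B(p')=(1,0,\dots,0)$. Then $Tx=x\cdot B(q)$ and $T'y=y\cdot A(q')$.

The range of $T$ can thus be any space of dimension at most $r$ that contains the constants and consists of functions of $q$ alone. Independently, the same holds for $T'$ and functions of $q'$ alone. The functions of $q$ alone form a space of dimension $|E|\ge m+1$, and so do those of $q'$. Hence each rank can be made at least $\min(r,m+1)$. By adding functions one at a time, $\dim R$ can be made at least $\min(2r-1,m+1)=m+1$. This proves \eqref{eq:ranks}.

In Steps 2 and 4 we fix values $\phi|_E$ for which \eqref{eq:ranks} holds and $k$ has no zeros on $E\times E$. We let $P$ vary in the corresponding affine subspace $\mathcal P'$. By Fubini's theorem it suffices to argue for almost every $P\in\mathcal P'$.

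\emph{Step 2: Condition (a).}
We have $\Gamma(p,p')\ne0$ and
\[
(\partial_{s_l}+\partial_{t_l})\Gamma(p,p')=v_l+T\partial_l\phi(p)+T'\overline{\partial_l\phi(p')},
\]
with $v_l$ independent of $P\in\mathcal P'$. These $m$ vectors range independently over translates of $R$. Since $\dim R\ge m+1$, they can be chosen successively so that (a) holds. Being the nonvanishing of a polynomial, (a) then holds for almost every $P$.

\emph{Step 3: Condition (b) for special $\kappa$.}
Put $s:=p+\kappa$ and $t:=p'-\kappa$. Call $\kappa\ne0$ \emph{special} if $s\in E$, $t\in E$, or $s=t$. There are finitely many special values, so one example for each suffices. Let $e_1,e_2\in\C^r$ be orthonormal, and set $\phi(p)=e_1$ and $\phi(p')=e_1+e_2$.

If $\kappa\ne p'-p$, then $s,t\notin\{p,p'\}$, and we set $\phi(s)=\phi(t)=e_1$. At the two pairs $(p,p')$ and $(p',p)$, the function $\Gamma(s,p')$ takes the values $2,1$, while $\Gamma(p,t)$ takes the values $1,1$. So they are linearly independent.

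If $\kappa=p'-p$ and $m\ge2$, choose $(q,q')\in\cA_0$ with $q\notin\{p,p'\}$. Set $\phi(q)=e_2$, and set $\phi(q')=e_1$ if $q'\notin\{p,p'\}$. Then $\Gamma(p,p)$ vanishes at $(q,q')$ but not at $(p,p')$, whereas $\Gamma(p',p')$ does not vanish at $(q,q')$. Again the two functions are linearly independent.

\emph{Step 4: Condition (b) for all other $\kappa$.}
Now $\phi(s)$ and $\phi(t)$ can be prescribed freely within $\mathcal P'$. Moreover,
\[
\Gamma(s,p')=v(\kappa)+T\phi(s),\qquad\Gamma(p,t)=v'(\kappa)+T'\overline{\phi(t)},
\]
with smooth $v,v'$ independent of $P\in\mathcal P'$. Let $\Pi$ be the orthogonal projection onto $R$. For $\alpha\in\C\setminus\{0\}$, the map
\[
(P,\kappa,\alpha)\mapsto\Pi\big(\Gamma(s,p')+\alpha\Gamma(p,t)\big)\in R
\]
is a submersion. Its zero set is a manifold of real dimension at most
\[
\dim\mathcal P'+(m+2)-2(m+1)<\dim\mathcal P'.
\]
So its projection to $\mathcal P'$ is a null set.

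The same argument, with $R$ replaced by the range of $T$ or of $T'$, applies to the equations $\Gamma(s,p')=0$ and $\Gamma(p,t)=0$. By \eqref{eq:ranks} each has real codimension greater than $m$, while $\kappa$ supplies only $m$ parameters. Hence (b) holds for almost every $P$.
\end{proof}

We now remove analyticity. Let $\C^\infty$ stand for the space of square-summable sequences. We give $C^\varrho(\R^m;\C^r)$ the topology of locally uniform convergence of derivatives, which makes it a separable Fr\'echet space. A set is \emph{residual} if it contains a countable intersection of dense open sets.

\begin{theorem}[generic uniqueness]\label{thm:generic}
Let $m\ge2$, $1+m/2\le r\le\infty$, and $1\le\varrho\le\infty$. For every nonempty bounded open set $\DD\subset\R^m$, there is a residual set of $\phi\in C^\varrho(\R^m;\C^r)$ such that \eqref{U} holds for $k=k_\phi$ and all $a$, $\ff$, and $\MM$.
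\end{theorem}

The proof uses weak limits of samples, and weak limits may lose part of their support. We therefore show first that the data locally determine the antipodal pairs. Define
\[
\Theta\big((p,p'),(q,q')\big):=\frac{k(p,q')\,k(q,p')}{k(p,p')\,k(q,q')}.
\]
For a list $X$ of $m$ pairs, let $\Theta(X)$ collect the values of $\Theta$ as both arguments run through these pairs and their reversals. For $\mathbf c=(c_\nu)\in(\R^m)^m$, let $X+\mathbf c$ be obtained by translating both points of the $\nu$th pair by $c_\nu$. Put $X_0:=((p_\nu,p_\nu'))_\nu$.

\begin{lemma}\label{lem:rigid}
Let $1+m/2\le r<\infty$. For almost every $P\in\mathcal P$ and $k=k_P$, the map $\mathbf c\mapsto\Theta(X_0+\mathbf c)$ has an injective differential at $0$.
\end{lemma}
\begin{proof}
The differential is a rational function of the real and imaginary parts of the values and first derivatives of $P$ on $E$. So one example suffices. Take $P=(1,\sqrt\eps\,\chi)$, where $\chi$ has values in $\C^{r-1}$. Locally in $C^1$,
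\[
\Theta\big((p,p'),(q,q')\big)=1+\eps\,\langle\chi(p)-\chi(q),\,\chi(q')-\chi(p')\rangle+O(\eps^2).
\]
It is enough to prove injectivity for the coefficient of $\eps$.

Color the forest by $\varsigma:E\to\{\pm1\}$ so that adjacent points have opposite signs. Reversing pairs if necessary, assume $\varsigma(p_\nu)=1$. Write the values of $\chi$ at the two points of the $\nu$th pair as $u_\nu\pm d_\nu$. For the $\mu$th pair and either orientation of the $\nu$th pair, the coefficient of $\eps$ is
\[
|d_\mu\mp d_\nu|^2-|u_\mu-u_\nu|^2+2i\im\langle u_\mu-u_\nu,\,d_\mu\mp d_\nu\rangle .
\]
Thus $|d_\mu|^2$ and $\im\langle u_\mu-u_\nu,d_\mu\rangle$ are real-linear functions of these coefficients.

On a forest the midpoints $u_\nu$ can be prescribed freely. Choose them affinely independent over $\R$. Adding $\varsigma v$ to $\chi|_E$ leaves them unchanged and adds $v$ to every $d_\mu$. Since $2(r-1)\ge m$, we can thus arrange that for every $\mu$ the $m$ vectors
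\begin{equation}\label{eq:vectors}
d_\mu,\qquad i(u_\mu-u_\nu)\quad(\nu\ne\mu)
\end{equation}
are linearly independent over $\R$.

Prescribe $D\chi(q)=\varsigma(q)J$ for $q\in E$, where $J:\R^m\to\C^{r-1}$ is real-linear. In the direction $\mathbf c$, the derivative of $u_\nu$ is then $0$, and that of $d_\nu$ is $Jc_\nu$. If $\mathbf c$ lies in the kernel of the differential, each $Jc_\mu$ is orthogonal to the vectors \eqref{eq:vectors} in the real inner product. For generic $J$ this forces $c_\mu=0$ for all $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Polynomials with finitely many nonzero components are dense in $C^\varrho(\R^m;\C^r)$. Hence so are those that satisfy the conclusions of Proposition~\ref{prop:ae} (with $k_0=0$, $\phi_0=0$) and of Lemma~\ref{lem:rigid}. Fix one of them, $P$. By separability, it suffices to find an open neighborhood $\mathcal U$ of $P$ in which the exceptional $\phi$ form a meager set.

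\emph{Step 1: The neighborhood.}
By Lemmas~\ref{lem:open} and~\ref{lem:rigid} there are $\mathcal U$ and $\delta>0$ with the following properties. For all $\phi\in\mathcal U$, $k=k_\phi$, and all lists $X$ and $X+\mathbf c$ whose points lie within $\delta$ of the corresponding points of $X_0$:
\begin{itemize}
\item[(i)] $k$ does not vanish at the pairs of $X$, and it is asymmetric at the first pair relative to the pairs of $X$ and their reversals;
\item[(ii)] $\Theta(X+\mathbf c)=\Theta(X)$ implies $\mathbf c=0$.
\end{itemize}
By compactness there is $\gamma>0$ such that every $s\in\overline\DD$ with $\omega_\nu\cdot(p_\nu-s)\le2\gamma$ lies within $\delta$ of $p_\nu$, and likewise for $-\omega_\nu$ and $p_\nu'$. Consider the $2m$ nonempty open caps
\[
\{s\in\DD:\omega_\nu\cdot(p_\nu-s)<\gamma\},\qquad\{s\in\DD:\omega_\nu\cdot(s-p_\nu')<\gamma\}.
\]
Call $g\in L^2(\DD)$ \emph{admissible} if its restriction to each cap is nonzero. If $g$ is admissible, $\omega$ is regular for $g$, and $|\omega-\omega_\nu|<\gamma/\diam\DD$, then the points of $\pi_g(\omega)$ lie within $\delta$ of $p_\nu$ and $p_\nu'$, respectively.

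\emph{Step 2: Polynomial beams in $\mathcal U$.}
Let $\phi\in\mathcal U$ be a polynomial and $k=k_\phi$. Let $g_1\sim_kg_2$ be admissible. We claim that $g_1=e^{ic}g_2$ for some $c\in\R$.

Take any directions $\eta_\nu$, regular for both functions, with $|\eta_\nu-\omega_\nu|<\gamma/\diam\DD$. Put $X_j:=(\pi_{g_j}(\eta_\nu))_\nu$. Let $(z_n)$ and $(w_n)$ localize both functions in directions $\omega,\eta\in\{\pm\eta_1,\dots,\pm\eta_m\}$. For $g=g_j$ and $(p,p')=\pi_g(\omega)$, \eqref{eq:Clim} gives
\[
\frac{C_g(z_n+\tau,z_n+\tau)}{C_g(z_n,z_n)}\to e^{-i\tau\cdot(p-p')},\qquad
\frac{C_g(z_n,w_n)C_g(w_n,z_n)}{C_g(z_n,z_n)C_g(w_n,w_n)}\to\Theta\big(\pi_g(\omega),\pi_g(\eta)\big).
\]
By \eqref{eq:data} the left-hand sides do not depend on $j$. The first limit shows that $X_2=X_1+\mathbf c$ for some $\mathbf c$. The second shows that $\Theta(X_2)=\Theta(X_1)$. Hence $X_1=X_2$ by (ii). This holds for almost all $\eta_\nu$ near $\omega_\nu$, so (i) and Proposition~\ref{prop:core} prove the claim.

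\emph{Step 3: Category argument.}
Let $\mathcal G\subset L^2(\DD)^2$ be the set of admissible pairs $(g_1,g_2)$ such that $g_1\ne e^{ic}g_2$ for all $c\in\R$. This set is weakly open. Closed balls are weakly compact and metrizable, so $\mathcal G$ is a countable union of weakly compact sets $\mathcal G_l$. Put
\[
Z_l:=\{\phi\in\mathcal U:\ g_1\sim_{k_\phi}g_2\text{ for some }(g_1,g_2)\in\mathcal G_l\}.
\]
For real $x,y$ we have $C_g(x,y)=\langle\widehat{g\phi}(x),\widehat{g\phi}(y)\rangle$. The map $g\mapsto\widehat{g\phi}(x)$ is a Hilbert--Schmidt operator from $L^2(\DD)$ to $\C^r$ that depends continuously on $\phi$. So $C_g(x,y)$ converges when $\phi$ converges and $g$ converges weakly. It follows that $Z_l$ is closed in $\mathcal U$.

By Step 2, $Z_l$ contains no polynomial, so it is nowhere dense. Every function $g$ of the form \eqref{eq:F} is admissible. Hence \eqref{U} holds for all $\phi\in\mathcal U\setminus\bigcup_lZ_l$.
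\end{proof}

\section{Gaussian Schell-model beams}\label{sec:gsm}
Let $m=2$. A Gaussian Schell-model beam has the degree of coherence $e^{-(s-t)\cdot\Sigma(s-t)/2}$, where $\Sigma$ is real, symmetric, and positive definite. Absorbing $e^{-s\cdot\Sigma s/2}$ into $a$, we obtain \eqref{eq:K} with $k(s,t)=e^{s\cdot\Sigma t}$. This kernel has the symmetry of Remark~\ref{rem:twin}, so the result depends on the aperture.

\begin{theorem}\label{thm:gsm}
Let $m=2$ and $k(s,t)=e^{s\cdot\Sigma t}$.
\begin{itemize}
\item[(i)] If the convex hull of $\overline\DD$ is not centrally symmetric, then \eqref{U} holds.
\item[(ii)] Let $\DD$ be the unit disc and $f_1,f_2\in L^\infty_\C(\DD)$. Suppose there are three pairs of opposite boundary points at which both $ae^{f_1}$ and $ae^{f_2}$ have finite nonzero essential limits. Then $F(f_1)=F(f_2)$ if and only if, for some $c\in\R$, one of the following identities holds a.e.:
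\[
e^{f_2}=e^{ic}e^{f_1}\qquad\text{or}\qquad a(s)e^{f_2(s)}=e^{ic}\,\overline{a(-s)}\,e^{\overline{f_1(-s)}-i\ff|s|^2}.
\]
\end{itemize}
\end{theorem}

If $a$ is a centered real Gaussian and both samples vanish near the rim, the second identity in (ii) is impossible, because $e^{-i\ff|s|^2}$ is not constant on an annulus. So in this case there is uniqueness among all samples with compact support in the pinhole.

\begin{proof}
\textbf{Part} (i). Here $\Gamma(s,t)(q,q')=e^{s\cdot\Sigma q+t\cdot\Sigma q'}$. Condition (a) says that $1$ and the components of $\Sigma(q+q')$ are linearly independent on $\cA_\DD$. Condition (b) says that $\kappa\cdot\Sigma(q+q')$ is not constant. Both hold unless all sums $q+q'$ lie on a line $\{x:e\cdot x=c\}$ with $|e|=1$.

These sums are the gradients of the odd, positively homogeneous Lipschitz function $h(\omega):=h_{1_\DD}(\omega)-h_{1_\DD}(-\omega)$. If they lie on such a line, then $h(\omega)-c\,e\cdot\omega$ depends only on $e^\perp\cdot\omega$. Being odd and homogeneous, it is linear. Thus $h(\omega)=2x_0\cdot\omega$ for some $x_0$, which means that the convex hull is symmetric about $x_0$. This is excluded, so Theorem~\ref{thm:main} applies.

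\textbf{Part} (ii). In terms of \eqref{eq:F}, the two alternatives are $g_2=e^{ic}g_1$ and $g_2=e^{ic}\tilde g_1$. Each implies $g_1\sim_kg_2$. Assume conversely that $g_1\sim_kg_2$.

\emph{Step 1: A Gram matrix.}
Let $G_{j,\sigma}(s):=g_j(s+\sigma)\overline{g_j(s-\sigma)}$. This function is supported in $\overline\DD$, and we view it as a functional on $C^3(\overline\DD)$. For such functionals define the continuous sesquilinear form
\[
B(U,V):=(U\otimes\overline V)(e^{2s\cdot\Sigma t}).
\]
The autocorrelation of $g_j(s)k(s,t)\overline{g_j(t)}$ at $(2\sigma,2\sigma')$ equals $e^{2\sigma\cdot\Sigma\sigma'}B(G_{j,\sigma},G_{j,\sigma'})$. It is determined by $|C_{g_j}|$. Let $\mathcal V$ be the closed linear span of the pairs $(G_{1,\sigma},G_{2,\sigma})$, $\sigma\in\R^2$. Then
\begin{equation}\label{eq:gram}
B(U_1,V_1)=B(U_2,V_2)\qquad\text{for all }(U_1,U_2),(V_1,V_2)\in\mathcal V .
\end{equation}
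The space $\mathcal V$ is closed under complex conjugation, since $\overline{G_{j,\sigma}}=G_{j,-\sigma}$.

\emph{Step 2: The Fourier moduli agree.}
Let $\pm\omega$ be one of the three pairs, let $\theta\perp\omega$ be a unit vector, and take $\sigma=(1-\eps)\omega$. Then $G_{j,\sigma}$ vanishes outside the lens $L_\eps=\{s:|s\pm\sigma|<1\}$. The lens is symmetric about $0$, and on it $|s\cdot\omega|\le\eps$ and $|s\cdot\theta|\le\sqrt{2\eps}$. As $\eps\to0$, we have $G_{j,\sigma}=\gamma_j(1+o(1))$ uniformly a.e.\ on $L_\eps$, with $\gamma_j\ne0$.

Dividing by the area of $L_\eps$ gives $(\gamma_1\delta_0,\gamma_2\delta_0)\in\mathcal V$. By \eqref{eq:gram}, $|\gamma_1|=|\gamma_2|$ and $\overline{\gamma_1}\int G_{1,\sigma'}=\overline{\gamma_2}\int G_{2,\sigma'}$ for all $\sigma'$. For $\sigma'=0$ both integrals are positive, so $\gamma_1=\gamma_2$. Hence $(\delta_0,\delta_0)\in\mathcal V$ and $\int G_{1,\sigma'}=\int G_{2,\sigma'}$ for all $\sigma'$. The latter means that $|\widehat g_1|=|\widehat g_2|$ on $\R^2$.

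\emph{Step 3: The next order.}
Let $D_1\psi:=\partial_\theta\psi(0)$ and $D_2\psi:=\partial_\theta^2\psi(0)$. Let $2c(\eps)$ be the mean of $(s\cdot\theta)^2$ over $L_\eps$, which is comparable to $\eps$. The mean of $s\cdot\omega$ is zero. Taylor's formula therefore gives, in the norm of functionals,
\[
\frac{G_{j,\sigma}}{\int G_{j,\sigma}}-\delta_0=b_j(\eps)D_1+c(\eps)D_2+o(\eps)
\]
with some $b_j(\eps)\in\C$. By Step 2, the pair of left-hand sides lies in $\mathcal V$. Divide by the norm of $(b_1(\eps),b_2(\eps),c(\eps))$, pass to a convergent subsequence, and take the real or imaginary part. We obtain a real vector $(b_1,b_2,c)\ne0$ such that
\[
(b_1D_1+cD_2,\ b_2D_1+cD_2)\in\mathcal V .
\]
Since $B(D_1,D_2)=0<B(D_1,D_1)$, \eqref{eq:gram} gives $b_2=\varsigma b_1$ with $\varsigma=\pm1$. Pairing with $G_{j,\sigma'}$ and putting $v:=2\Sigma\theta$, we find that for all $\sigma'$,
\begin{equation}\label{eq:moments}
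\int G_{j,\sigma'}(s)\big(b_j\,v\cdot s+c\,(v\cdot s)^2\big)\dd s\quad\text{is the same for }j=1,2 .
\end{equation}

\emph{Step 4: The Fourier phases.}
On a disc in $\R^2$ where $\widehat g_1\neq0$, write $\widehat g_j=e^{\rho+i\varphi_j}$ with real-analytic real functions $\rho$ and $\varphi_j$. For small real $t$,
\begin{align*}
4\iint G_{j,\sigma'}(s)e^{-2i\xi\cdot\sigma'-itv\cdot s}\dd s\dd\sigma'
&=\widehat g_j(\xi+\tfrac t2v)\,\overline{\widehat g_j(\xi-\tfrac t2v)}\\
&=\exp\big(2\rho+it\,\partial_v\varphi_j+\tfrac{t^2}4\partial_v^2\rho+O(t^3)\big).
\end{align*}
Differentiating at $t=0$ and using \eqref{eq:moments} shows that $c(\partial_v\varphi_j)^2-b_j\partial_v\varphi_j$ does not depend on $j$. That is,
\[
\partial_v(\varphi_1-\varsigma\varphi_2)\cdot\big(c\,\partial_v(\varphi_1+\varsigma\varphi_2)-b_1\big)=0 .
\]
By analyticity one of the factors vanishes identically. As $(b_1,c)\ne0$, one of the two functions $\partial_v(\varphi_1\pm\varphi_2)$ is constant.

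The three boundary pairs give three pairwise independent vectors $v$, and two of them yield the same sign. So $\varphi_1-\varphi_2$ or $\varphi_1+\varphi_2$ is affine. By analytic continuation, $g_2$ is a unimodular multiple of a translate of $g_1$ or of $\tilde g_1$. All three functions have support $\overline\DD$, so the translation is zero.
\end{proof}

\section{Conclusion and outlook}
In two dimensions, a generic beam with at least two modes determines every bounded sample from intensity correlations, for any aperture and without a reference region. Neither the bound on the number of modes nor the word ``generic'' can be dropped. For exceptional beams, a support condition such as that of \cite{HKM} remains useful.

Several questions are not settled here. We do not know whether Theorem~\ref{thm:generic} holds in the topology of merely continuous modes, or whether two modes suffice for $m\ge3$. We have not removed the boundary hypothesis from Theorem~\ref{thm:gsm}(ii). Finally, our proofs use analytic continuation and compactness. They give no stability estimate and do not address the linearized problem.

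\appendix
\section{An estimate for Wronskians}
The following lemma is a variant of the classical minimum modulus argument.

\begin{lemma}\label{lem:wronski}
Let $x$ and $d$ be entire functions of one variable with $x(0)=1$ and $d(0)=0$. Suppose that $|x|\le e^M$ and $|xd'-x'd|\le e^M$ on $|t|\le6R$. Then $|d|\le9R\,e^{20M}$ on $|t|\le R$.
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_N$ be the zeros of $x$ in $|t|\le3R$, counted with multiplicity. Jensen's formula gives $2^N\le e^M$. The polynomial $Q(t):=\prod_l(1-t/t_l)$ satisfies $|Q|\ge1$ on $|t|=6R$, so $|x/Q|\le e^M$ on $|t|\le6R$. Harnack's inequality for $M-\log|x/Q|$ in $|t|<3R$ gives $|x/Q|\ge e^{-4M}$ on $|t|\le2R$.

We have $|1-\rho e^{i\vartheta}/t_l|\ge|\sin(\vartheta-\arg t_l)|$, and the mean of $\log|\sin|$ is $-\log2$. So $|Q|\ge2^{-N}\ge e^{-M}$ on some ray from $0$.

Also $|1-t/t_l|\ge|\rho-|t_l||/(3R)$ for $|t|=\rho$. The logarithm of this bound has mean at least $-\log(6e)$ over $\rho\in[R,2R]$. So $|Q|\ge(6e)^{-N}\ge e^{-5M}$ on some circle $|t|=\rho\in[R,2R]$.

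Every point of this circle can be reached from $0$ along the ray and the circle, by a path of length less than $9R$. On this path $|x|\ge e^{-9M}$, and hence $|(d/x)'|\le e^{19M}$. Thus $|d|\le9R\,e^{20M}$ on the circle, and the maximum principle completes the proof.
\end{proof}

\end{document}
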